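\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Analyticity of the Free Boundary in the Fractional Plasma Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free boundary in the fractional plasma problem
\[
(-\Delta)^s u=\lambda(u-\gamma)_+
\]
is real analytic near every regular point, for all $0<s<1$ and in all dimensions. This answers a question of Allen. More generally, let $f$ be any nondecreasing function, possibly discontinuous. We show that all level sets of a flat solution to $(-\Delta)^su=f(u)$ are real analytic, with estimates that use no regularity of $f$. We also show that the boundaries of the plasma and of the vacuum need not coincide.
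\end{abstract}

\maketitle

\section{Introduction}

The simplest model for a plasma at equilibrium in a Tokamak is the equation
\begin{equation}\label{e:local}
-\Delta u=\lambda(u-\gamma)_+
\end{equation}
in a bounded domain $\Omega$, with $u=0$ on $\partial\Omega$ and $\lambda,\gamma>0$. The plasma fills $\{u>\gamma\}$, and $\{u<\gamma\}$ is vacuum. The existence theory goes back to \cite{t75,t77,bb80}. Although $u$ has limited regularity, the free boundary $\{u=\gamma\}$ is real analytic wherever $\nabla u\neq0$; see \cite{ks78,kns78}.

Allen \cite{a15} introduced the fractional problem
\begin{equation}\label{e:p}
(-\Delta)^su=\lambda(u-\gamma)_+,
\end{equation}
where $(-\Delta)^s$ is the spectral power of the Dirichlet Laplacian. A free boundary point is \emph{regular} if $\nabla u\ne0$ there. He proved that near such points the free boundary is $C^{1,\alpha}$ for $s\le1/2$ and $C^{2,\alpha}$ for $s>1/2$, which is the regularity of $u$ itself. He also showed that the other points of $\partial\{u<\gamma\}$ form a set of dimension at most $n-2$. He asked whether the free boundary has higher regularity, as it does for \eqref{e:local}.

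Our main aim is to prove that \emph{the regular part of the free boundary is real analytic for every $s\in(0,1)$} (Corollary \ref{c:plasma}). The form of the right hand side turns out to be irrelevant, and we treat
\begin{equation}\label{e:f}
(-\Delta)^su=f(u)
\end{equation}
for an arbitrary nondecreasing current profile $f$. We show that if $u$ is differentiable at a single point with nonzero gradient, then all level sets near that point are analytic (Theorem \ref{t:point}).

Both results follow from Theorem \ref{t:main}. It states that if $u$ is uniformly close to a function that increases at a definite rate in a cone of directions, then the level sets of $u$ satisfy analytic estimates which depend on $f$ only through $\sup|f|$. When $s\le1/2$ such a solution need not be Lipschitz, and it may be singular across infinitely many of its level sets. Taking $f$ to be a step function gives analyticity of Lipschitz free boundaries in the fractional unstable obstacle problem of \cite{as20} for $s\le 1/2$. It also gives analyticity of Lipschitz rotating patches of the generalized surface quasi-geostrophic (SQG) equation in the same range (Corollary \ref{c:patch}).

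Finally, \cite{a15} raised the possibility that $\partial\{u>\gamma\}\ne\partial\{u<\gamma\}$, which cannot happen for \eqref{e:local}. Theorem \ref{t:example} shows that it does happen for \eqref{e:p}.

Higher regularity is known for nonlocal obstacle and one-phase problems \cite{krs19,jn17,ar20,brw25}, and \cite{krs19} proves analyticity for the fractional obstacle problem. In those problems the solution is prescribed on one side of the free boundary, which is not so here. Closer to our setting are several planar results from fluid mechanics. Analyticity of streamlines for a non-analytic profile was proved for a local equation in \cite{ce11}, and particle paths of $C^{1,\alpha}$ solutions of SQG are analytic by \cite{cvw15}. Analytic generalized SQG patches were constructed near the disc in \cite{ccg16}, and the free arcs of certain travelling patches with $s>1/2$ are shown to be analytic in \cite{sad26}. To our knowledge, even $C^\infty$ regularity of the free boundary in \eqref{e:p} has not appeared in the literature.

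The proof is elementary. Since $f$ is monotone, the slope of the level sets solves an integral equation with a positive kernel. Along the level sets this equation has order less than one, however rough $f$ is, so the maximum principle suffices to estimate every tangential derivative. Normal derivatives are recovered from tangential ones by a contraction with constant close to $|2s-1|<1$.

We borrow several devices. The sliding argument in Section \ref{s:flat} is in the spirit of \cite{c89}, and the decay of oscillation in Section \ref{s:holder} follows \cite{s06}. Localized translations depending on a parameter come from \cite{an90,eps03} and were used in \cite{krs19,sad26}. The lower bound at the maximum of a derivative in Lemma \ref{l:max} is modeled on \cite{cv12}.

\subsection{Outline}
Section \ref{s:fl} reduces \eqref{e:f} to a local integral equation. Section \ref{s:flat} shows that flat solutions are monotone. In Sections \ref{s:holder} and \ref{s:higher} we assume that $f$ is smooth and prove estimates independent of its smoothness: first a H\"older estimate for the slope of the level sets, and then bounds for all its tangential derivatives. In Section \ref{s:reg} we remove the smoothness assumption and prove the main results. Section \ref{s:top} concerns the free boundary as a whole.

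\subsection{Notation}
Throughout, $n\ge2$, $0<s<1$, and $\Omega\subset\R^n$ is a smooth bounded domain.

- $x=(x',x_n)\in\R^{n-1}\times\R$, $\nabla=(\nabla',\partial_n)$, and $u_n=\partial_nu$.

- $B_r(x)$ and $B_r'(x')$ are balls in $\R^n$ and $\R^{n-1}$. The center is omitted when it is $0$.

- $\|\cdot\|$ is the supremum norm on $B_1$.

- A function $g$ is \emph{$L$-analytic} on a set if $|\partial^\beta g|\le L^{|\beta|+1}|\beta|!$ there for all $\beta$.

- Inside an integral in $y$ we write $z=x-y$ and $\delta\varphi=\varphi(x)-\varphi(y)$. Convolution kernels are evaluated at $z$.

- Unless stated otherwise, $c,C>0$ depend only on $n$, $s$, and the constant $L$ of Section \ref{s:fl}.

\section{Fractional Laplacian}\label{s:fl}

The inverse of the spectral fractional Laplacian is
\begin{equation}\label{e:green}
G\rho=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta_\Omega}\rho\,dt ,
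\end{equation}
where $e^{t\Delta_\Omega}$ is the Dirichlet heat semigroup. With the heat semigroup of $\R^n$ the same formula gives $K*\rho$, where $K(z)=c_{n,s}|z|^{2s-n}$. In particular $0\le G\rho\le K*\rho$ for $\rho\ge0$. Functions on $\Omega$ are extended by zero.

By a solution of \eqref{e:f} we mean a bounded continuous function with $u=G(f(u))$. An $L^2$ solution of \eqref{e:p} satisfies $0\le u\le\lambda K*u$, so it is bounded by repeated use of Young's inequality.

\begin{lemma}\label{l:green}
If $\rho\in L^\infty(\Omega)$, then $G\rho-K*\rho$ is real analytic in $\Omega$.
\end{lemma}

\begin{proof}
The function $w=e^{t\Delta}\rho-e^{t\Delta_\Omega}\rho$, extended by zero to $t\le0$, solves the heat equation in $\Omega\times\R$. It is $O((1+|t|)^{-n/2})$. Apply the interior gradient estimate on $|\beta|$ nested cylinders. On each compact subset of $\Omega$ we get
\[
|\partial_x^\beta w|\le M^{|\beta|+1}|\beta|!\,(1+|t|)^{-n/2}
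\]
for some $M$. Since $s<n/2$, we may integrate this in \eqref{e:green}.
\end{proof}

Let $L\ge1$. We call $u\in C(B_1)$ a \emph{local solution} if there is a nondecreasing $f:\R\to[-L,L]$ such that
\begin{equation}\label{e:loc}
u=K*\rho+g,\qquad \rho=f(u)\one_{B_1},\qquad g\text{ is $L$-analytic in }B_{1/2}.
\end{equation}
We call $u\in C(B_1)$ \emph{monotone} if, in the sense of distributions in $B_1$,
\begin{equation}\label{e:mon}
\partial_eu\ge1/L\quad\text{for all }e\in\mathcal C:=\{(v,1): |v|\le1/L\}.
\end{equation}
The potential of a bounded function with compact support is analytic off that support. So if $B_R(x_0)\subset B_{1/2}$, both properties pass from $u$ to $u(x_0+Rx)$, with a new constant depending only on $n,s,L,R$.

We will use the kernels
\[
K_r(z)=c_{n,s}(|z|^2+r^2)^{s-n/2},\qquad P_r(z)=\frac{c'_{n,s}\,r^{2s}}{(|z|^2+r^2)^{s+n/2}} .
\]
They are the fundamental solution and the Poisson kernel of the extension problem \cite{cs07} at height $r$. Thus $\int P_r=1$ and $K_r=P_r*K$. Clearly $|\nabla K_r|\le CK_r/(r+|z|)$. Since $K-K_r$ is a multiple of $\int_0^{r^2}(|z|^2+t)^{s-1-n/2}dt$, we also have
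\begin{equation}\label{e:kr}
\begin{gathered}
0\le K-K_r\le CK\min(1,r^2/|z|^2),\qquad \int(K-K_r)=Cr^{2s},\\
|z|\,|\nabla(K-K_r)|\le C(K-K_r).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:ext}
Let $\sigma$ be a signed measure on $B_1$, and suppose $|\sigma|(B_1)+\|h\|_{C^1(B_{1/2})}\le M$. Put $w=(K*\sigma+h)\one_{B_{1/2}}$. Then for $r\le1$,
\[
|K_r*\sigma+h-P_r*w|\le CMr^s\quad\text{in }B_{1/4}.
\]
In particular, if $w\ge1/L$ in $B_{1/2}$, then $K_r*\sigma+h\ge1/(2L)$ in $B_{1/4}$ for all $r\le r_0$, where $r_0=r_0(n,s,L,M)\in(0,1/16]$.
\end{lemma}

\begin{proof}
The difference to be estimated equals
\[
P_r*\big(\one_{\R^n\setminus B_{1/2}}K*\sigma\big)+h-P_r*(h\one_{B_{1/2}}).
\]
In $B_{1/4}$ the first term is at most $Cr^{2s}\int|K*\sigma|(1+|y|)^{-n-2s}dy\le CMr^{2s}$. The rest is at most $CM\int P_r\min(1,|z|)\,dz\le CMr^s$.
\end{proof}

\section{Monotonicity of Flat Solutions}\label{s:flat}

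\begin{proposition}\label{p:flat}
There is $\eps_0=\eps_0(n,s,L)>0$ with the following property. Let $u$ be a local solution with $\|u-u_0\|\le\eps_0$ for some monotone function $u_0$. Then $\partial_eu\ge1/(4L)$ in $B_{1/8}$ for all $e\in\mathcal C$.
\end{proposition}

\begin{proof}
Fix $e\in\mathcal C$. Say that $\mathcal P(R,\ell,\kappa)$ holds if
\[
u(x+te)-u(x)\ge\kappa t\quad\text{for }x\in B_R,\ \ell\le t\le2\ell .
\]
The hypothesis gives $\mathcal P(1/4,4L\eps_0,1/(2L))$. Let $1/8\le R\le1/4$ and $1/(4L)\le\kappa\le1$. We claim that for small $\ell$,
\begin{equation}\label{e:step}
\mathcal P(R,\ell,\kappa)\ \Longrightarrow\ \mathcal P(R-3d,\ell/2,\kappa-Cd),\qquad d=\ell^{s/8}.
\end{equation}
When \eqref{e:step} is iterated, the losses in $R$ and $\kappa$ add up to at most $C\eps_0^{s/8}$. So the claim implies the proposition.

Put $r=\ell^{1/4}$, so that $r^{2s}=d^4$ and $\ell r^{-2}\le d$. Let $0\le\zeta\le1$ be smooth and supported in $B_d$, with $\zeta=1$ on $B_{d/2}$ and $|\nabla\zeta|\le C/d$. Set $J=\zeta(K-K_r)\ge0$. We first show that
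\begin{equation}\label{e:smoothpart}
\partial_e(u-J*\rho)\ge\kappa-Cd\quad\text{in }B_{R-d}.
\end{equation}
Let $V=K*\rho$ and $U=K_r*\rho+g=P_r*V+g$. Let $D_\ell$ be the difference quotient with step $\ell$ in the direction $e$. For $x\in B_{R-d}$ and $y\in B_d(x)$,
\[
D_\ell V(y)\ge\kappa-D_\ell g(y)\ge\kappa-D_\ell g(x)-Cd .
\]
The function $V$ is bounded, and the $W^{1,1}$ norm of $(1-\zeta)P_r$ is at most $Cr^{2s}d^{-3}=Cd$. Hence $D_\ell U(x)\ge\kappa-Cd$. Since $|D^2U|\le Cr^{-2}$, also $\partial_eU(x)\ge\kappa-Cd$. Finally $u-J*\rho-U$ is the convolution of $\rho$ with $(1-\zeta)(K-K_r)$. By \eqref{e:kr} its gradient is at most $Cr^{2s}/d$. This proves \eqref{e:smoothpart}.

Choose a smooth $0\le\phi\le1$ with $\phi=0$ on $B_{R-3d}$, $\phi=1$ outside $B_{R-2d}$, and $|\nabla\phi|\le C/d$. For $t\in[\ell/2,\ell]$ define
\[
\Psi(x)=x+(t+\ell\phi(x))e .
\]
This is a diffeomorphism of $\R^n$ with $|D\Psi-I|\le C\ell/d$. Let $S$ be the set of $t$ for which $u\circ\Psi\ge u$ in $B_R$. It is closed. By $\mathcal P(R,\ell,\kappa)$ it contains $\ell$, and the inequality holds in $B_R\setminus B_{R-2d}$ for every $t$.

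Let $t\in S$ and $x\in\overline B_{R-2d}$. Since $f$ is nondecreasing, $\rho\circ\Psi\ge\rho$ in $B_d(x)$. By a change of variables and \eqref{e:kr},
\[
\begin{aligned}
J*\rho(\Psi x)&=\int J(\Psi x-\Psi y)\,\rho(\Psi y)\det D\Psi(y)\,dy\\
&\ge\int J(x-y)\rho(\Psi y)\,dy-C\frac\ell d\,r^{2s}\ \ge\ J*\rho(x)-C\ell d .
\end{aligned}
\]
With \eqref{e:smoothpart} this gives $u(\Psi x)-u(x)\ge(\kappa-Cd)t>0$. Therefore $S$ is relatively open, and $S=[\ell/2,\ell]$. The last inequality, restricted to $B_{R-3d}$, is \eqref{e:step}.
\end{proof}

\section{H\"older Continuity of the Slope}\label{s:holder}

In this section and the next, $u$ is a monotone local solution with $f\in C^\infty(\R)$ and $u\in C^\infty(\overline B_1)$. No constant will depend on this smoothness.

The map $x\mapsto(x',u(x))$ is a diffeomorphism onto its image. Write its inverse as $(x',t)\mapsto(x',X(x',t))$. The level sets of $u$ are the graphs of $X(\cdot,t)$, and their slope is
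\[
p=-\nabla'u/u_n,\qquad |p|\le L .
\]
For $v\in\R^{n-1}$ put
\[
T_v=v\cdot\nabla'+(v\cdot p)\partial_n,\qquad d\mu=f'(u)u_n\one_{B_1}\,dx\ge0.
\]
In the coordinates $(x',t)$ we have $T_v=v\cdot\nabla_{x'}$ and $d\mu=f'(t)\,dx'dt$. In particular $\mu(B_1)\le C$, and
\begin{equation}\label{e:parts}
\int T_vF\,d\mu=0\quad\text{for }F\in C^1_c(B_1).
\end{equation}

Let $H=(H',H_n)=\nabla g-\int_{\partial B_1}K(\cdot-y)f(u(y))\,y\,d\mathcal H^{n-1}(y)$. This field is $C$-analytic in $B_{1/2}$. Differentiating \eqref{e:loc} gives
\begin{equation}\label{e:grad}
u_n=K*\mu+H_n,\qquad pu_n=K*(p\mu)-H'\qquad\text{in }B_{1/2}.
\end{equation}
So the slope solves $\M p=-H'$ in $B_{1/2}$, where
\[
\M\varphi(x)=\int K\,\delta\varphi\,d\mu(y)+H_n(x)\varphi(x).
\]
The strength of $\M$ at scale $r$ is measured by
\[
\Lambda_r=1+K_r*\mu .
\]
We have $u_n\ge1/L$ and $|H_n|\le C$. Hence \eqref{e:grad} and Lemma \ref{l:ext} provide $r_0=r_0(n,s,L)$ such that
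\begin{equation}\label{e:coer}
\Lambda_r\le1+K*\mu\le Cu_n,\qquad K_r*\mu+H_n\ge c\Lambda_r\qquad\text{in }B_{1/4},\ r\le r_0 .
\end{equation}

The next lemma says that $\M$ has order less than one.

\begin{lemma}\label{l:mass}
For $x\in B_{1/4}$ and $r\le r_0$,
\[
\int K\min(1,|z|/r)^{1-s}\,d\mu(y)\le C\Lambda_r(x).
\]
\end{lemma}

\begin{proof}
On $\{|z|\ge r\}$ we have $K\le CK_r$. If $r'\le cr$, every level set that meets $B_{r'}(x)$ contains a graph over $B'_{cr}(x')$ which lies in $B_r(x)$. Since $d\mu=f'(t)dx'dt$, it follows that
\[
\mu(B_{r'}(x))\le C(r'/r)^{n-1}\mu(B_r(x)).
\]
This is trivial for $cr\le r'\le r$. So the annulus $|z|\sim2^{-j}r$ contributes at most $C2^{-js}r^{2s-n}\mu(B_r(x))\le C2^{-js}\Lambda_r(x)$. Now sum over $j\ge0$.
\end{proof}

\begin{proposition}\label{p:holder}
There is $\alpha=\alpha(n,s,L)\in(0,1)$ such that $|p(x)-p(y)|\le C|x-y|^\alpha$ for $x\in B_{1/8}$ and $y\in B_1$.
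\end{proposition}

\begin{proof}
Let $q=v\cdot p$ with $|v|=1$. For $x\in B_{1/4}$ and $r\le r_0$ define the positive measure
\[
\Pi(dy)=(K-K_r)\,d\mu(y)+P_r\,u_n(y)\one_{B_{1/2}}(y)\,dy .
\]
The equation $\M q=-v\cdot H'$ can be written as
\[
\int(K-K_r)\,\delta q\,d\mu+q\,(K_r*\mu+H_n)-\big(K_r*(q\mu)-v\cdot H'\big)=0 .
\]
Apply Lemma \ref{l:ext} to both identities in \eqref{e:grad}. We obtain
\begin{equation}\label{e:pi}
\Big|\int\delta q\,d\Pi\Big|\le Cr^s .
\end{equation}

We need two bounds on $\Pi$. First, with $\omega(t)=\min(t,t^s)$,
\begin{equation}\label{e:upper}
\int\omega(|z|/r)\,d\Pi\le C\Lambda_r(x).
\end{equation}
For the first part of $\Pi$ this follows from \eqref{e:kr} and Lemma \ref{l:mass}. For the second, the mean of $K(\cdot-y)$ over $B_R(x)$ is at most $CK_R(x-y)$. So for $R\ge r$ the mean of $u_n\one_{B_{1/2}}$ over $B_R(x)$ is at most $C\Lambda_r(x)$, and we sum over $R=2^jr$. Second, if $x\in B_r(x_0)\subset B_{1/4}$, then $u_n(y)\ge c\Lambda_r(y)\ge c\Lambda_r(x)$ for $y\in B_r(x_0)$. Thus
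\begin{equation}\label{e:lower}
\Pi(dy)\ge c\Lambda_r(x)\,r^{-n}dy\quad\text{on }B_r(x_0).
\end{equation}

Let $\kappa,\alpha,r_1$ be small, with $\alpha\le s/2$ and $2^{-\alpha}\ge1-\kappa/2$. Fix $x_0\in B_{1/8}$. We construct nested intervals $I_k$ of length $2L\,2^{-k\alpha}$ such that $q\in I_k$ on $B_1\cap B_{2^{-k}r_1}(x_0)$. This will prove the proposition. For $k\le0$ take $I_k$ centered at $0$.

Suppose the intervals are given up to some $k\ge0$, and put $r=2^{-k}r_1$. Let $w$ be $q$ composed with the increasing affine map from $I_k$ onto $[-1,1]$. Then $|w|\le1$ in $B_r(x_0)$. Outside this ball,
\[
|w(y)|\le2(2|y-x_0|/r)^\alpha-1\le1+C\alpha(|y-x_0|/r)^s .
\]
Changing sign if necessary, we may assume $w\le0$ on half of $B_r(x_0)$. To construct $I_{k+1}$ it suffices to show that $w\le1-\kappa$ in $B_{r/2}(x_0)$.

Suppose not. Take $0\le\phi\le1$ with $\phi=1$ on $B_{r/2}(x_0)$, $\phi=0$ outside $B_{3r/4}(x_0)$, and $|\nabla\phi|\le4/r$. The maximum of $w+\kappa\phi$ over $\overline B_r(x_0)$ exceeds $1$, so it is attained at some $x\in B_{3r/4}(x_0)$. At this point \eqref{e:lower} and \eqref{e:upper} give
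\[
\int\delta(w+\kappa\phi)\,d\Pi\ge(c-C\alpha)\Lambda_r(x).
\]
By \eqref{e:pi} and \eqref{e:upper}, the same integral is at most $Cr_1^s+C\kappa\Lambda_r(x)$. Since $\Lambda_r\ge1$, this is a contradiction when $\kappa,\alpha,r_1$ are small.
\end{proof}

\section{Higher Derivatives of the Level Sets}\label{s:higher}

Let $\eta\in C_c^\infty(B_{1/16})$ satisfy $0\le\eta\le r_0$ and $|\nabla\eta|\le1$. If $r=\theta\eta(x)>0$ with $\theta\le1/2$, then $\eta\ge\eta(x)/2$ on $B_r(x)$. Hence for all $y\in B_1$,
\begin{equation}\label{e:diff}
|\delta\varphi|\le2\big(\|\varphi\|+\theta\|\eta\nabla\varphi\|\big)\min(1,|z|/r).
\end{equation}

We first show that tangential derivatives control normal ones. Write $|T\varphi|=\sup_{|v|=1}|T_v\varphi|$.

\begin{lemma}\label{l:normal}
For $\varphi\in C^\infty(\overline B_1)$,
\[
\|\eta\nabla\varphi\|\le C\big(\|\eta T\varphi\|+\|\varphi\|+\|\eta\,u_n^{-1}\partial_n\M\varphi\|\big).
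\]
\end{lemma}

\begin{proof}
Put $b=\|\eta\partial_n\varphi\|$ and $Q=\|\eta T\varphi\|+\|\varphi\|$. It is enough to bound $b$. Fix $x$ with $\eta(x)>0$. By \eqref{e:grad},
\begin{equation}\label{e:dn}
\partial_n\M\varphi=u_n\partial_n\varphi+\int\partial_nK\,\delta\varphi\,d\mu+\varphi\,\partial_nH_n .
\end{equation}
Let $\eps$ be small and $R=\eps\eta(x)$. Choose a logarithmic cutoff $0\le\zeta\le1$, smooth and supported in $B_R$, with $\zeta=1$ on $B_{c_\eps R}$ and $|z||\nabla\zeta|\le\eps$. Let $J=\zeta K$. Then $|\nabla(K-J)|\le C_\eps K/\eta(x)$. By \eqref{e:coer}, replacing $K$ by $J$ in \eqref{e:dn} costs at most $C_\eps Qu_n(x)/\eta(x)$.

Consider a level set $\{u=t\}$ with $t\ne u(x)$ that meets $B_R(x)$. Over $B'_R(x')$ it is a graph $y=(y',X(y',t))$ contained in $B_{CR}(x)\subset B_{1/8}$. Let $\bar x=(x',X(x',t))$ and $d=x_n-X(x',t)$. Then
\[
|\varphi(\bar x)-\varphi(y)|\le\frac{CQ|z|}{\eta(x)},\qquad
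|\varphi(x)-\varphi(\bar x)|\le\frac{(1+C\eps)\,b\,|d|}{\eta(x)} .
\]
The integral of $\operatorname{div}_{y'}(z'J(z))$ over $B_R'(x')$ vanishes. That is,
\[
\int\big(z_n-z'\cdot p(y)\big)\partial_nJ\,dy'=\int\big((n-1)J+z\cdot\nabla J\big)\,dy' .
\]
By Proposition \ref{p:holder}, $z_n-z'\cdot p(y)=d+O(|z|^{1+\alpha})$. By the homogeneity of $K$, $(n-1)J+z\cdot\nabla J=(2s-1)J+O(\eps K)$. Therefore
\[
\Big|d\int\partial_nJ\,dy'\Big|\le\big(|2s-1|+C\eps^\alpha\big)\int_{|z|<R}K\,dy' .
\]
Split $\delta\varphi$ at $\bar x$ and integrate with respect to $f'(t)dt$. This gives
\[
\eta(x)\Big|\int\partial_nJ\,\delta\varphi\,d\mu\Big|\le\Big(\big(|2s-1|+C\eps^\alpha\big)b+CQ\Big)\int_{|z|<R}K\,d\mu .
\]
For $|z|<R$ we have $K_{r_0}\le\eps^{n-2s}K$. So by \eqref{e:grad} and \eqref{e:coer},
\[
(1-\eps^{n-2s})\int_{|z|<R}K\,d\mu\le\int(K-K_{r_0})\,d\mu\le u_n(x).
\]
Since $|2s-1|<1$, we can fix $\eps$ and $\vartheta<1$, depending only on $n,s,L$, such that \eqref{e:dn} yields
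\[
\eta|\partial_n\varphi|\le\vartheta b+CQ+\eta\,u_n^{-1}|\partial_n\M\varphi|
\]
at $x$. Take the supremum over $x$.
\end{proof}

Next we differentiate the equation along the level sets. Fix a unit vector $v$ and let $q=v\cdot p$. For small $\tau$ let $\Phi(x)=\Phi(\tau,x)$ be the point on the level set of $x$ whose horizontal coordinate is $x'+\tau\eta(x)v$. This is a diffeomorphism of $B_1$. In the coordinates $(x',t)$ it fixes $t$ and has Jacobian $1+\tau T_v\eta$. Evaluate $\M q=-v\cdot H'$ at $\Phi(x)$ and change variables:
\begin{equation}\label{e:tau}
\int W\,\delta(q\circ\Phi)\,d\mu+(H_nq+v\cdot H')\circ\Phi=0,
\end{equation}
where $W=K(\Phi x-\Phi y)(1+\tau T_v\eta(y))$.

Let $[F]_k$ denote the coefficient of $\tau^k$ in the Taylor series of $F$ at $\tau=0$. Put $q_k=[q\circ\Phi]_k$, $\Phi_k=[\Phi]_k$, and $W_k=[W]_k$. With $D$ denoting differentiation in $x'$,
\begin{equation}\label{e:coef}
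\begin{gathered}
q_k=\frac{\eta^kT_v^kq}{k!}=\frac{\eta^k}{k!}D^{k+1}X(v,\dots,v),\\
\Phi_1=\eta\,(v,q),\qquad\Phi_k=\frac{\eta\,q_{k-1}}k\,e_n\quad(k\ge2).
\end{gathered}
\end{equation}
By smoothness each $\tau$-derivative of $W$ is $O(K)$, so we may differentiate \eqref{e:tau} under the integral. For $k\ge1$,
\begin{equation}\label{e:k}
\begin{gathered}
\M q_k=-\sum_{j=1}^k\int W_j\,\delta q_{k-j}\,d\mu-h_k,\\
h_k=\sum_{j=1}^k[H_n\circ\Phi]_j\,q_{k-j}+v\cdot[H'\circ\Phi]_k .
\end{gathered}
\end{equation}
We will estimate the finite quantities
\[
a_k=\sup_{|v|=1}\|q_k\|,\qquad b_k=\sup_{|v|=1}\|\eta\nabla q_k\| .
\]
For a unit vector $\xi\in\R^{n-1}$,
\[
\eta T_\xi q_{k-1}=(k-1)(T_\xi\eta)\,q_{k-1}+\frac{\eta^k}{(k-1)!}D^{k+1}X(\xi,v,\dots,v).
\]
A symmetric multilinear form on Euclidean space attains its norm on the diagonal \cite{b38}. So the last term is at most $ka_k$ in absolute value, and Lemma \ref{l:normal} gives
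\begin{equation}\label{e:b}
b_{k-1}\le Ck(a_k+a_{k-1})+C\sup_{|v|=1}\|\eta\,u_n^{-1}\partial_n\M q_{k-1}\|,\qquad k\ge1 .
\end{equation}
The bound for $a_k$ comes from the maximum principle.

\begin{lemma}\label{l:max}
Let $k\ge1$, and suppose $|q_k(x)|=\|q_k\|>0$. Then for $r\le r_0$,
\[
c\Lambda_r(x)\|q_k\|\le|\M q_k(x)|+\int K_r\Big(1+\frac{\eta(x)}{k(r+|z|)}\Big)|q_{k-1}(y)|\,d\mu(y).
\]
If $k=1$, then $q_0(y)$ may be replaced by $\delta q$.
\end{lemma}

\begin{proof}
Assume $q_k(x)>0$; the other case is symmetric. Then $\delta q_k\ge0$. Since $K\ge K_r$, \eqref{e:coer} gives
\[
\M q_k(x)\ge\int K_r\,\delta q_k\,d\mu+H_nq_k(x)\ge c\Lambda_r(x)\|q_k\|-\int K_r\,q_k\,d\mu .
\]
Now $q_k=k^{-1}T_v(\eta q_{k-1})-(T_v\eta)q_{k-1}$. By \eqref{e:parts}, with $T_v$ acting in $y$,
\[
\int K_r\,q_k\,d\mu=-\int\Big(\frac{\eta}{k}\,T_vK_r+K_r\,T_v\eta\Big)q_{k-1}\,d\mu .
\]
Use $\eta(y)\le\eta(x)+|z|$ and $|\nabla K_r|\le CK_r/(r+|z|)$. If $k=1$, the bracket equals $T_v(\eta K_r)$ and has integral zero, so any constant may be subtracted from $q_0$.
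\end{proof}

\begin{proposition}\label{p:lip}
We have $a_1+b_0\le C$. Consequently $|p(x)-p(y)|\le C|x-y|$ for $x\in B_{1/32}$ and $y\in B_1$.
\end{proposition}

\begin{proof}
Since $\M q=-v\cdot H'$, \eqref{e:b} gives $b_0\le C(a_1+1)$. Also $a_1\le Cb_0$. So we may assume $b_0\ge2$ and $a_1>0$. Choose $v$ and $x$ with $|q_1(x)|=a_1$, and put $r=\eta(x)/b_0\le1/b_0$. By \eqref{e:diff} and Proposition \ref{p:holder},
\[
|\delta q|\le C\min(1,|z|/r),\qquad|\delta q|\le C|z|^\alpha .
\]
Use the first bound to the power $2-s$ and the second to the power $s$. Since $\eta(x)=b_0r$, we find
\[
\frac{\eta(x)|\delta q|^2}{|z|}\le Cb_0\,r^{\alpha s}\min(1,|z|/r)^{1-s}.
\]
By \eqref{e:coef}, $|W_1|\le CK(1+\eta(x)|\delta q|/|z|)$ and $|h_1|\le C$. Hence \eqref{e:k} and Lemma \ref{l:mass} give
\[
|\M q_1(x)|\le C(1+b_0r^{\alpha s})\Lambda_r(x).
\]
The integral in Lemma \ref{l:max}, taken with $\delta q$, is at most $C(1+b_0r^\alpha)\Lambda_r(x)$. Thus $a_1\le Cb_0^{1-\alpha s}$, and so $b_0\le C$. For the last assertion choose $\eta\ge c$ on $B_{1/24}$.
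\end{proof}

\begin{proposition}\label{p:analytic}
For $x\in B_{1/64}$ and $k\ge1$ we have $|D^kX(x',u(x))|\le C^kk!$.
\end{proposition}

\begin{proof}
Take $\eta$ supported in $B_{1/32}$ with $\eta\ge c$ on $B_{1/64}$. For $k\ge1$ and a large constant $A\ge4$ put
\[
N_k=a_k+\frac{b_{k-1}}k,\qquad m_k=\frac{A^{k-1}}{k^2}.
\]
For $k\ge2$ we have
\begin{equation}\label{e:m}
m_{k-1}\le\frac{4m_k}A,\qquad\sum_{j=1}^{k-1}m_jm_{k-j}\le\frac{Cm_k}A .
\end{equation}
By Proposition \ref{p:lip}, $N_1\le C_0$ for some $C_0=C_0(n,s,L)\ge1$. We show by induction that $N_k\le C_0m_k$. In view of \eqref{e:coef} this proves the proposition. Let $k\ge2$ and assume the bound for all smaller indices. Below, $C$ does not depend on $k$, on $A$, or on the parameter $\theta$ of Step 3.

\emph{Step 1: the coefficients.} By \eqref{e:coef}, $\|\Phi_j\|+\|\nabla\Phi_j\|\le Cm_j$ for $1\le j<k$. Moreover
\begin{equation}\label{e:phik}
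\|\Phi_k\|\le Cm_k/A,\qquad\|\nabla\Phi_k\|\le N_k+Cm_k/A .
\end{equation}
Let $Z(\tau)$ be a smooth curve with $|[Z]_j|\le Cm_j$ for $1\le j<k$, and let $F$ be $C$-analytic at $Z(0)$. Let $1\le j\le k$. By \eqref{e:m}, the Taylor term of $F$ of degree $l\ge2$ contributes at most $C^lA^{1-l}m_j$ to $[F\circ Z]_j$. Hence for large $A$,
\[
[F\circ Z]_j=\nabla F(Z(0))\cdot[Z]_j+O(m_j/A),\qquad1\le j\le k .
\]
We apply this to $H$ and $\nabla H$ with $Z=\Phi x$. Using homogeneity, we also apply it to $K$ and $\nabla K$ with $Z=(\Phi x-\Phi y)/|x-y|$. Products with $1+\tau T_v\eta$ and with $\partial_n\Phi(x)$ are estimated by \eqref{e:m}. For $x\in B_{1/2}$ and $1\le j<k$ we obtain
\begin{equation}\label{e:wj}
|W_j|+|z||\partial_{x_n}W_j|\le Cm_jK,\qquad|[H\circ\Phi]_j|+|\partial_n[H\circ\Phi]_j|\le Cm_j .
\end{equation}
For $j=k$ we obtain $|[H\circ\Phi]_k|\le Cm_k/A$, and
\begin{equation}\label{e:wk}
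|W_k|\le CK\Big(\frac{|\delta\Phi_k|}{|z|}+\frac{m_k}A\Big),\qquad|h_k|\le\frac{Cm_k}A .
\end{equation}

\emph{Step 2: the bound for $b_{k-1}$.} For $0\le i\le k-2$ we have $a_i+b_i\le Ckm_{i+1}$. By \eqref{e:diff} with $\theta=1/2$, $\eta(x)|\delta q_i|\le C(a_i+b_i)|z|$. Differentiate in $x_n$ the equation \eqref{e:k} of order $k-1$. From \eqref{e:wj}, \eqref{e:m} and \eqref{e:coer},
\[
\eta\,|\partial_n\M q_{k-1}|\le Ck(1+K*\mu)\sum_{j=1}^{k-1}m_jm_{k-j}\le Ck\,u_n\frac{m_k}A .
\]
Therefore \eqref{e:b} gives
\begin{equation}\label{e:na}
N_k\le Ca_k+Cm_k/A .
\end{equation}

\emph{Step 3: the bound for $a_k$.} We may assume $a_k>0$. Choose $v$ and $x$ with $|q_k(x)|=a_k$. Let $0<\theta\le1/2$ and $r=\theta\eta(x)/k$. For $1\le i\le k-1$, \eqref{e:diff} gives
\[
|\delta q_i|\le2(N_i+\theta N_{i+1})\min(1,|z|/r).
\]
By \eqref{e:wj}, Lemma \ref{l:mass} and \eqref{e:m}, the terms with $j<k$ in the sum in \eqref{e:k} add up to at most
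\[
C\Lambda_r(x)\sum_{j=1}^{k-1}m_j\big(N_{k-j}+\theta N_{k+1-j}\big)\le C\Lambda_r(x)\Big(\frac{m_k}A+\theta m_k+\theta N_k\Big).
\]
For $j=k$ we use $|\delta q|\le C|z|$ from Proposition \ref{p:lip}. With \eqref{e:wk}, \eqref{e:phik} and \eqref{e:diff} it gives
\[
|W_k\,\delta q|\le CK\Big(|\delta\Phi_k|+|z|\frac{m_k}A\Big)\le CK\Big(\frac{m_k}A+\theta N_k\Big)\min(1,|z|/r).
\]
So this term, and $h_k$, obey the same bound as the others. The integral in Lemma \ref{l:max} is at most $2\theta^{-1}a_{k-1}\Lambda_r(x)$. Divide by $\Lambda_r(x)$ and use \eqref{e:na}:
\[
N_k\le C\theta N_k+C\Big(\theta+\frac1{\theta A}\Big)m_k .
\]
Choose $\theta$ small and then $A$ large, both independent of $k$. Then $N_k\le m_k$.
\end{proof}

\section{Regularity of the Free Boundary}\label{s:reg}

We now drop all smoothness assumptions. The following is our main estimate.

\begin{theorem}\label{t:main}
There are $\eps_0,c,C>0$, depending only on $n,s,L$, with the following property. Let $f:\R\to[-L,L]$ be nondecreasing and let $u\in C(B_1)$ satisfy \eqref{e:loc}. Suppose $\|u-u_0\|\le\eps_0$ for some continuous $u_0$ satisfying \eqref{e:mon}. Then every level set of $u$ that meets $B_c$ coincides in $B_c$ with a graph $x_n=X(x')$, where
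\[
|\partial^\beta X|\le C^{|\beta|+1}|\beta|!\quad\text{in }B'_c\text{ for all }\beta .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{p:flat} and a rescaling, we may assume that $u$ is monotone. We approximate $u$ near $0$ by smooth solutions.

In $B_1$ the distribution $\mu=\partial_n\rho$ is a nonnegative measure. It satisfies $\mu(B_R)\le CR^{n-1}$, because $\rho$ is bounded and nondecreasing on vertical lines. Let $\chi_0\in C_c^\infty(B_1)$ be a cutoff equal to $1$ on $B_{3/4}$. Then $u_n=K*(\chi_0\mu)+h$ in $B_{1/2}$, with $\|h\|_{C^1(B_{1/2})}\le C$. By Lemma \ref{l:ext}, almost everywhere in $B_{1/4}$,
\begin{equation}\label{e:strict}
\begin{aligned}
u_n-K*(\one_{B_{3R}}\mu)&\ge K_{r_0}*(\chi_0\mu)+h-K_{r_0}*(\one_{B_{3R}}\mu)\\
&\ge\frac1{2L}-Cr_0^{2s-n}R^{n-1}\ge\frac1{4L},
\end{aligned}
\end{equation}
provided $R=R(n,s,L)<1/12$ is small.

Let $\chi\in C_c^\infty(B_{2R})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_R$. For $0<\ell<R$ let $u^\pm=u(\cdot\pm\ell e_n)$. Integrating \eqref{e:strict} in the vertical direction gives
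\[
\pm\Big(u^\pm-u-K*\big(\chi(f(u^\pm)-\rho)\big)\Big)\ge\frac\ell{4L}\quad\text{in }\overline B_{2R}.
\]
Let $\tilde f$ be a mollification of $f$, and define on $C(\overline B_{2R})$ the compact, order preserving map
\[
Sw=u+K*\big(\chi(\tilde f(w)-\rho)\big).
\]
The level sets of $u$ have measure zero, and $f$ has countably many jumps. So $\tilde f(u^\pm)\to f(u^\pm)$ boundedly and almost everywhere as the mollification parameter tends to zero. Hence we can choose $\tilde f$ with $Su^-\ge u^-$ and $Su^+\le u^+$. By Schauder's theorem $S$ has a fixed point $w$ with $u^-\le w\le u^+$.

The function $w-K*(\tilde f(w)\one_{B_R})-g$ is the potential of a function bounded by $L$ and vanishing outside $B_1\setminus B_R$. The potential $K*$ gains $2s$ derivatives in H\"older spaces of noninteger order \cite{s07}, so $w\in C^\infty(B_R)$ by bootstrapping. Thus $w(Rx/2)$ is a smooth local solution, with a constant depending only on $n,s,L$.

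As $\ell\to0$, $w$ converges uniformly to $u$. Apply Proposition \ref{p:flat} to $w(Rx/2)$, rescale, and apply Proposition \ref{p:analytic}. We find that $w$ satisfies the conclusion of the theorem, with constants independent of $\ell$. Since $u^-\le w\le u^+$, the graph describing $\{w=t\}$ lies within vertical distance $\ell$ of $\{u=t\}$. The estimates therefore pass to the limit.
\end{proof}

\begin{theorem}\label{t:point}
Let $f:\R\to\R$ be nondecreasing, and let $u$ be a solution of \eqref{e:f} in $\Omega$. Suppose $u$ is differentiable at $x_0\in\Omega$ and $\nabla u(x_0)\ne0$. Then in a neighborhood of $x_0$ every level set of $u$ is a real analytic hypersurface.
\end{theorem}

\begin{proof}
In this proof constants may depend on $u$, $f$ and $x_0$, but not on $R$. We may assume $x_0=0$ and $\nabla u(0)=e_n$. Let $\rho=f(u)\one_\Omega$ and $V=K*\rho$. By Lemma \ref{l:green}, $g=u-V$ is analytic near $0$. Since $V$ is bounded and differentiable at $0$, we have $|V(x)-V(0)|\le C|x|$ on $\R^n$. For small $R$ put
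\[
u_R(x)=\frac{u(Rx)-u(0)}R,\qquad\rho_R(x)=R^{2s-1}\big(\rho(Rx)-\rho(0)\big).
\]
Then $u_R\to x_n$ locally uniformly as $R\to0$, and in $B_1$ the function $\rho_R$ is a nondecreasing function of $u_R$. We claim that
\begin{equation}\label{e:growth}
|\rho_R(x)|\le C(1+|x|)^{(1-2s)_+}\quad\text{on }\R^n .
\end{equation}

For $s\ge1/2$ this holds because $\rho$ is bounded. Let $s<1/2$. Take $0\le\phi\in C_c^\infty(B_{1/2})$ with integral one, and let $\psi=\phi(\cdot-3e_n)-\phi(\cdot+3e_n)$. Since $\int\psi=0$, we have $|(-\Delta)^s\psi|\le C(1+|x|)^{-n-2s-1}$, where now $(-\Delta)^s$ is the operator on $\R^n$. For small $R$, the values of $u_R$ on $B_1$ lie above its values on $B_{1/2}(-3e_n)$ and below its values on $B_{1/2}(3e_n)$. As $f$ is nondecreasing,
\[
\operatorname*{osc}_{B_R}\rho\le\int\rho(Rx)\psi\,dx=R^{-2s}\int\big(V(Rx)-V(0)\big)(-\Delta)^s\psi\,dx\le CR^{1-2s}.
\]
Since $\rho$ is bounded, $|\rho(x)-\rho(0)|\le C|x|^{1-2s}$ for all $x$. This proves \eqref{e:growth}.

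The functions $g_R=u_R-K*(\rho_R\one_{B_1})$ are now uniformly bounded in $B_1$. Let $|\beta|\ge2$. Then $\partial^\beta(K*\one_{B_M})\to0$ in $B_{1/2}$ as $M\to\infty$, so for $x\in B_{1/2}$,
\[
\partial^\beta g_R(x)=R^{|\beta|-1}\partial^\beta g(Rx)+\int_{|y|>1}\partial^\beta K(x-y)\rho_R(y)\,dy .
\]
Here $|\partial^\beta K(x-y)|\le C^{|\beta|}|\beta|!\,|y|^{2s-n-2}$, which is integrable against \eqref{e:growth}. The first derivatives of $g_R$ are bounded by interpolation. Thus $u_R$ is a local solution with $L$ independent of $R$. For small $R$, Theorem \ref{t:main} applies with $u_0=x_n$.
\end{proof}

\begin{remark}
The operator entered only through the analyticity of $u-K*\rho$. Bounded $s$-harmonic functions are analytic, by the Poisson formula for a ball. So Theorem \ref{t:point} also holds for the integral fractional Laplacian, for $u\in L^\infty(\R^n)$ solving \eqref{e:f} near $x_0$.
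\end{remark}

Solutions of \eqref{e:p} belong to $C^1(\Omega)$ by \cite[Theorem 4.2]{a15}. Taking $f(t)=\lambda(t-\gamma)_+$ answers Allen's question.

\begin{corollary}\label{c:plasma}
Let $0<s<1$ and let $u$ solve \eqref{e:p}. Then the regular set $\{u=\gamma,\ \nabla u\ne0\}$ is a real analytic hypersurface.
\end{corollary}

For a step function and $s\le1/2$, no assumption on the gradient is needed.

\begin{corollary}\label{c:patch}
Let $s\le1/2$. Let $E$ be a bounded open set which near $x_0\in\partial E$ is the epigraph of a Lipschitz function. Let $g$ be analytic near $x_0$. If $K*\one_E+g=0$ on $\partial E$ near $x_0$, then $\partial E$ is real analytic near $x_0$.
\end{corollary}

\begin{proof}
Let $u=K*\one_E+g$, and let $E=\{x_n>\phi(x')\}$ near $x_0$. For $e=(v,1)$ with $|v|$ small, $\partial_e\one_E$ is the measure $(1-v\cdot\nabla\phi)dy'\ge\frac12dy'$ on the graph. Hence, for a fixed small $r$ and $x$ near $x_0$,
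\[
\partial_eu(x)\ge c\int_{B_r'(x_0')}\big(|x-x_0|+|y'-x_0'|\big)^{2s-n}dy'-C,
\]
with constants depending on $E$ and $g$. Since $2s\le1$, the right side tends to $+\infty$ as $x\to x_0$. So $\partial_eu\ge1$ in a small ball about $x_0$, and $E=\{u>0\}$ in a smaller ball. After rescaling, $u$ is a monotone local solution with $f$ a multiple of $\one_{(0,\infty)}$. Apply Theorem \ref{t:main} with $u_0=u$.
\end{proof}

When $n=2$ and $g=\omega|x|^2+\text{const}$, this is the equation for a rotating patch of the generalized SQG equation. The SQG equation itself is the case $s=1/2$.

\section{Topology of the Free Boundary}\label{s:top}

In symmetric domains the whole free boundary is analytic. The assumption on $u$ below is Steiner symmetry, which is established for minimizers in the proof of \cite[Theorem 5.3]{a15}.

\begin{corollary}\label{c:sym}
Let $\Omega$ be symmetric about each coordinate hyperplane and convex in each coordinate direction. Let $u\not\equiv0$ solve \eqref{e:p}, and suppose $u$ is even in each $x_i$ and nonincreasing in $|x_i|$. Then $\{u=\gamma\}$ is a real analytic radial graph over the unit sphere.
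\end{corollary}

\begin{proof}
The function $\rho=\lambda(u-\gamma)_+$ is nonzero, has compact support, and has the same symmetry as $u$. Let $w=e^{t\Delta_\Omega}\rho$. In $\Omega\cap\{x_i>0\}$, the derivative $\partial_iw$ is a nonzero solution of the heat equation with nonpositive initial and boundary values. So it is negative there. By \eqref{e:green}, $x\cdot\nabla u<0$ for $x\ne0$. Since $u(0)>\gamma$ and $u=0$ on $\partial\Omega$, Corollary \ref{c:plasma} gives the result.
\end{proof}

We will see that this fails without the convexity assumption. We use the dual variational principle of \cite{bb80}. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$, and consider
\[
E_\lambda(\rho)=\frac1\lambda\int\rho^2-\int\rho\,G\rho,\qquad\rho\in L^2(\Omega),\quad\rho\ge0,\quad\int\rho=1 .
\]

\begin{lemma}\label{l:exist}
For $\lambda\ge\lambda_1^s$, $E_\lambda$ has a minimizer $\rho$, and $u=G\rho$ solves \eqref{e:p} with $\gamma=-\min E_\lambda$. We have $\gamma=0$ if $\lambda=\lambda_1^s$, and $\gamma>0$ otherwise. Moreover $\sup\rho$ is bounded in terms of $n$, $s$, and an upper bound for $\lambda$.
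\end{lemma}

\begin{proof}
Split $K$ into a part with small integral and a bounded part. This gives $\int\rho\,G\rho\le\eps\int\rho^2+C_\eps$. Since $G$ is compact on $L^2$, a minimizer exists. The Euler--Lagrange equation is $\rho=\lambda(G\rho-\gamma)_+$. Multiplying by $\rho$ and integrating gives $\gamma=-E_\lambda(\rho)$. The sign of $\gamma$ follows by testing with the first eigenfunction and noting that $E_{\lambda_1^s}\ge0$. Finally $\rho$ is bounded, and the same splitting gives $\rho\le\lambda K*\rho\le\frac12\sup\rho+C(n,s,\lambda)$.
\end{proof}

\begin{theorem}\label{t:example}
There are a smooth bounded domain $\Omega\ni0$, symmetric about each coordinate hyperplane, and $\lambda,\gamma>0$, for which \eqref{e:p} has exactly one nonzero solution, and
\[
u(x)=\gamma+a|x|^2+o(|x|^2)\quad\text{with }a>0.
\]
In particular $0\in\partial\{u>\gamma\}\setminus\partial\{u<\gamma\}$.
\end{theorem}

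\begin{proof}
Let $\Omega_0=B_2\setminus\overline B_1$, and let $F$ be the union of $\overline\Omega_0$ with the parts of the coordinate axes in $B_1$. Choose smooth domains $\Omega_j\supset F$ within distance $1/j$ of $F$, invariant under the symmetries of the cube. Let $G_j$ and $G_0$ be the corresponding operators.

An $H^1$ function that vanishes almost everywhere outside $\Omega_0$ belongs to $H^1_0(\Omega_0)$. By Rellich's theorem, the inverse Dirichlet Laplacians of $\Omega_j$ therefore converge in norm on $L^2(\R^n)$ to that of $\Omega_0$. Taking $s$-th powers, $G_j\to G_0$ in norm.

Let $\kappa$ be the maximum of $\int\sigma\,G_0\sigma$ over $\sigma\in L^2(\Omega_0)$ with unit norm and mean zero. The first eigenvalue is simple with a positive eigenfunction, so $\kappa<\lambda_1(\Omega_0)^{-s}$. Fix $\lambda_*$ with $\lambda_1(\Omega_0)^s<\lambda_*<1/\kappa$. Since $|\Omega_j\setminus\Omega_0|\to0$, for large $j$ the functional $E_\lambda$ on $\Omega_j$ is strictly convex on its domain for all $\lambda\le\lambda_*$.

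Let $\lambda_1(\Omega_j)^s\le\lambda\le\lambda_*$. The minimizer is then the only solution of the Euler--Lagrange equation with integral one, so it has the symmetries of the cube. By homogeneity, $u$ is the only nonzero solution of \eqref{e:p} when $\gamma>0$. By uniqueness and the bound in Lemma \ref{l:exist}, both $\gamma$ and $u(0)$ depend continuously on $\lambda$.

At $\lambda=\lambda_1(\Omega_j)^s$ we have $u(0)>0=\gamma$. At $\lambda=\lambda_*$, $\gamma$ is bounded below by a positive constant independent of $j$, because $G_j\rho\ge G_0\rho$ for $\rho\ge0$. On the other hand $u(0)\le CG_j1(0)$. For $0<t'<t$,
\[
\limsup_{j\to\infty}e^{t\Delta_{\Omega_j}}1(0)\le e^{t'\Delta}\one_{\Omega_0}(0),
\]
and the right side tends to zero with $t'$. So $G_j1(0)\to0$ by dominated convergence, and $u(0)<\gamma$ for large $j$. Fix such a $j$ and put $\Omega=\Omega_j$. For some intermediate $\lambda$ we then have $u(0)=\gamma>0$.

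From now on constants may depend on $u$. Suppose $\rho\le C|x|^\beta$, where $\beta\ge0$ and $\beta+2s$ is not an integer. Expanding $K(x-y)$ in $x$ for $|y|>2|x|$ shows that $K*\rho$ is a polynomial plus $O(|x|^{\beta+2s})$. (If $\beta+2s$ is an integer, the same holds with any smaller exponent.) By Lemma \ref{l:green} the same is true of $u$. By symmetry, the terms of degree at most three have the form $\gamma+a|x|^2$. Since $\rho=\lambda(u-\gamma)_+$, we may start from $\beta=0$ and iterate. After finitely many steps,
\[
u=\gamma+a|x|^2+o(|x|^2),\qquad\rho\le C|x|^2 .
\]

It remains to show that $a>0$. Let $w(\tau)=e^{\tau\Delta_\Omega}\rho(0)$. Then $0<w(\tau)\le C\tau$. By \eqref{e:green}, for small $t$,
\[
\begin{aligned}
\Gamma(s)\big(e^{t\Delta_\Omega}u(0)-\gamma\big)&=\int_t^\infty\big((\tau-t)^{s-1}-\tau^{s-1}\big)w\,d\tau-\int_0^t\tau^{s-1}w\,d\tau\\
&\ge ct-Ct^{1+s}.
\end{aligned}
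\]
But $e^{t\Delta_\Omega}u(0)\le e^{t\Delta}u(0)=\gamma+2nat+o(t)$. Hence $a>0$.
\end{proof}

\end{document}
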